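\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs,enumitem,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Res}{Res}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
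\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The unstable spectrum of the Taylor--Green vortex]{The unstable spectrum of the Taylor--Green vortex\\ from a single trial function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao-Labora, Colombo, Dolce and Ventura proved, with computer assistance, that the Euler operator linearized at the two-dimensional Taylor--Green vortex has exactly four eigenvalues off the imaginary axis, all simple, and they enclosed them in explicit rectangles. We give a short proof of this theorem, with the same rectangles, that needs no computer code. Three conserved quantities show that there are at most four such eigenvalues. Their existence and location follow from a Cauchy--Schwarz inequality for the indefinite energy, tested on one explicit function built from the resolvent of the transport operator. The arithmetic is displayed in two small tables and can be checked with a pocket calculator.
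\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\omega$ of an ideal incompressible fluid on $\TT^2=\RR^2/(2\pi\ZZ)^2$ obeys the Euler equations
\begin{equation}\label{eq:euler}
\partial_t\omega+\{\psi,\omega\}=0,\qquad \Delta\psi=\omega,\qquad \{f,g\}:=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg .
\end{equation}
The \emph{Taylor--Green vortex} is the steady state with stream function $\psi_E=-\sin x\sin y$. Linearizing \eqref{eq:euler} around it gives $\partial_tw=\cL_Ew$, where
\begin{equation}\label{eq:L}
\cL_E=\cJ\cH,\qquad \cJ:=-\{\psi_E,\cdot\}=\cos x\sin y\,\partial_y-\sin x\cos y\,\partial_x,\qquad \cH:=\Id+2\Delta^{-1}.
\end{equation}
These operators act on the space $L^2_0(\TT^2)$ of complex functions with mean zero, and $\cL_E$ and $\cJ$ have the common domain $\{w:\cJ w\in L^2_0(\TT^2)\}$. Since $\cJ$ is a smooth divergence-free vector field, it is skew-adjoint, and the trigonometric polynomials form a core for it.

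Our purpose is to give a simpler proof of the following result of Cao-Labora, Colombo, Dolce and Ventura \cite[Theorem 1.1]{CCDV}.

\begin{theorem}\label{thm:main}
There is a unique $\lambda_\star\in[0.1,0.17]-\im[0.57,0.63]$ for which
\[
\sigma(\cL_E)\setminus\im\RR=\{\lambda_\star,\bar\lambda_\star,-\lambda_\star,-\bar\lambda_\star\}.
\]
Each of these four points is an algebraically simple eigenvalue.
\end{theorem}

The proof in \cite{CCDV} splits $L^2_0(\TT^2)$ into eight invariant subspaces and identifies the eigenvalues with the zeros of a holomorphic determinant. Real zeros are excluded through a monotonicity formula and a limit at the origin. The complex zero is found by a winding number, computed in interval arithmetic on $26$ boxes with more than three thousand Fourier modes. The proof below uses neither the determinant nor a winding number. It evaluates one resolvent at one point and keeps track of five Fourier modes.

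\subsection{A localization criterion for operators with one negative direction}
The abstract part of the argument takes place in the following setting.

\begin{definition}\label{def:index}
Let $\X$ be a complex Hilbert space with orthonormal basis $(e_n)_{n\ge0}$. An operator $\cB=\cA\cH$ on $\X$ has \emph{index one} if
\begin{enumerate}[label=\roman*)]
\item $\cA$ is self-adjoint, the span of the $e_n$ is a core for $\cA$, and all $\langle\cA e_m,e_n\rangle$ are real;
\item $\cH$ is bounded, $\cH e_0=-e_0$, and $\cH e_n=\mu_ne_n$ for $n\ge1$, with $\inf_{n\geq 1}\mu_n>0$.
\end{enumerate}
\end{definition}

Inner products are linear in the first entry, and $\bar f$ is obtained by conjugating the coefficients of $f$. We use the Hermitian form and the symmetric bilinear form
\[
[f,g]:=\langle\cH f,g\rangle,\qquad (f,g):=[f,\bar g].
\]
The operator $\cB$ is symmetric for $[\cdot,\cdot]$ and commutes with conjugation.

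\begin{theorem}\label{thm:criterion}
An operator $\cB$ of index one has an eigenvalue $z_\star$, with $\Im z_\star\ge0$, that has the following property. For $\Im z_0>0$ and $f\in\Dom(\cB)$, set
\[
\rho:=(\cB-z_0)f,\qquad\phi:=(\cB-\bar z_0)f,\qquad \zeta:=\frac{z_\star-z_0}{z_\star-\bar z_0},\qquad\xi:=\frac{2\zeta}{1+|\zeta|^2}.
\]
Then
\begin{equation}\label{eq:criterion}
\big|\xi\,(\phi,\phi)-2(\rho,\phi)+\bar\xi\,(\rho,\rho)\big|\le 2[\rho,\rho]-2\Re\big(\xi\,[\phi,\rho]\big).
\end{equation}
\end{theorem}

If the residual $\rho$ is small compared with $(\phi,\phi)$, then \eqref{eq:criterion} forces $\xi$ to be small. Then $z_\star$ is close to $z_0$, and in particular it is not real. To recover $z_\star$ from $\xi=\xi_1+\im\xi_2$, write $a_0=\Im z_0$ and $z_\star=\Re z_0+s+\im a$. Then $\xi=(s^2+a^2-a_0^2-2\im a_0s)/(s^2+a^2+a_0^2)$, so that
\begin{equation}\label{eq:klein}
s=-a_0\,\frac{\xi_2}{1-\xi_1},\qquad s^2+a^2=a_0^2\,\frac{1+\xi_1}{1-\xi_1}.
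\end{equation}

\subsection{Application of the criterion to the Taylor--Green vortex}
The operator $\cH$ in \eqref{eq:L} has four negative directions: $\sin x$, $\sin y$, $\cos x$ and $\cos y$. In Section~\ref{sec:count} we remove the first two by observing that $\sgn(\sin x)$ and $\sgn(\sin y)$ lie in the kernel of $\cJ$. This leaves room for at most two eigenvalues on each side of the imaginary axis, so it suffices to find one in the rectangle.

In Section~\ref{sec:instability} we do so with Theorem~\ref{thm:criterion}. Trigonometric polynomials are inefficient trial functions, because the eigenfunction has fine structure near the cell boundaries. That structure is created by transport, and on high frequencies $\cH$ is almost constant. We therefore solve the transport resolvent equation exactly, with source $\cos x$, and then adjust two Fourier coefficients of the solution. Everything in \eqref{eq:criterion} is then controlled by two one-dimensional integrals, for which ten nodes of the trapezoidal rule suffice.

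\subsection{Related literature}
Zhao, Protas and Shvydkoy \cite{ZPS} found the eigenvalues $0.1424\pm0.5875\,\im$ numerically. Their value guided the choice of our trial function, but no step of the proof depends on it. The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{CCDV}. From that paper we take the factorization \eqref{eq:L} and, in a different notation, the symmetry class that contains the unstable mode. The general determinant criterion of \cite{CCDV} and its other applications are not revisited here.

Counting unstable modes by the negative directions of a conserved energy is classical; see Arnold \cite{Arnold} and Lin and Zeng \cite{LZ}. The constraints coming from the kernel of $\cJ$ are used by Lin \cite{Lin} and in \cite[Sections 2.4 and 3.2]{CCDV}, through averages along streamlines. Our observation is that two piecewise constant elements of this kernel are enough.

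Theorem~\ref{thm:criterion} rests on two known facts, which we reprove in the case at hand: Pontryagin's theorem on nonpositive eigenvectors \cite{Pontryagin}, and the resulting definitizability of $\cB$ (see \cite{Langer} or \cite[Theorem B.3]{Gerard}). Testing a nonnegative quadratic polynomial of an operator on a trial vector is also the idea of Kato's eigenvalue bounds \cite{Kato}. The trapezoidal rule with a residue correction is a standard tool, surveyed in \cite{TW}.

\section{Operators with one negative direction}\label{sec:abstract}

In this section $\cB=\cA\cH$ is as in Definition~\ref{def:index}.

\subsection{A nonpositive eigenvector}

\begin{lemma}[Pontryagin]\label{lem:pontryagin}
The operator $\cB$ has an eigenvector $v=e_0+v'$ with $v'\perp e_0$ and $[v',v']\le1$.
\end{lemma}

\begin{proof}
The compression of $\cB$ to the span of $e_0,\dots,e_N$ is symmetric for $[\cdot,\cdot]$. It has an eigenvector $v_N$ with $[v_N,v_N]\le0$. Otherwise, by repeatedly choosing an eigenvector and passing to its invariant $[\cdot,\cdot]$-orthogonal complement, we would get a $[\cdot,\cdot]$-orthogonal basis of positive vectors, although $[e_0,e_0]<0$.

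We can normalize $v_N=e_0+v_N'$ with $v_N'\perp e_0$ and $[v_N',v_N']\le1$. Then the $v_N$ are bounded, and so are their eigenvalues $z_N=\langle\cH v_N,\cA e_0\rangle$. Along a subsequence, $z_N\to z_\infty$ and $v_N\rightharpoonup v=e_0+v'$, with $[v',v']\le1$ by weak lower semicontinuity. In the limit, $\langle\cH v,\cA e_n\rangle=z_\infty\langle v,e_n\rangle$ for all $n$. Since the $e_n$ span a core, $\cH v\in\Dom(\cA)$ and $\cB v=z_\infty v$.
\end{proof}

\subsection{Proof of the localization criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Take $v$ from Lemma~\ref{lem:pontryagin}. Replacing it by $\bar v$ if necessary, we have $\cB v=\bar z_\star v$ with $\Im z_\star\ge0$, and then $\cB\bar v=z_\star\bar v$. Let $u=ce_0+u'$, with $u'\perp e_0$, lie in the range of $\cB-z_\star$. Then $[u,v]=0$, so $|c|^2=|[u',v']|^2\le[u',u']$. Hence $[\cdot,\cdot]$ is nonnegative on this range, and the Cauchy--Schwarz inequality holds there. We apply it to
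\[
u_1:=\rho-\zeta\phi=(1-\zeta)(\cB-z_\star)f,\qquad u_2:=\bar\phi-\zeta\bar\rho=(1-\zeta)(\cB-z_\star)\bar f .
\]
Since $[\cB f,f]$ is real, $[\phi,\phi]=[\rho,\rho]$. Therefore
\begin{align*}
[u_1,u_1]=[u_2,u_2]&=(1+|\zeta|^2)[\rho,\rho]-2\Re\big(\zeta[\phi,\rho]\big),\\
[u_1,u_2]&=(1+|\zeta|^2)(\rho,\phi)-\zeta(\phi,\phi)-\bar\zeta(\rho,\rho).
\end{align*}
Multiplying $|[u_1,u_2]|\le[u_1,u_1]$ by $2/(1+|\zeta|^2)$ gives \eqref{eq:criterion}.
\end{proof}

\section{Counting the unstable modes of the Taylor--Green vortex}\label{sec:count}

From now on $\cJ$ and $\cH$ are as in \eqref{eq:L}, and $\langle f,g\rangle:=\frac1{2\pi^2}\int_{\TT^2}f\bar g$, so that $\sin jx$ and $\cos jx$ are unit vectors.

\begin{proposition}\label{prop:count}
In each of the half-planes $\pm\Re\lambda>0$, the spectrum of $\cL_E$ consists of eigenvalues of total algebraic multiplicity at most two.
\end{proposition}

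\begin{proof}
The operator $\cL_E=\cJ+2\cJ\Delta^{-1}$ is a compact perturbation of a skew-adjoint operator. By the analytic Fredholm theorem, its spectrum off $\im\RR$ consists of isolated eigenvalues of finite algebraic multiplicity. Let $V$ be a finite sum of generalized eigenspaces belonging to one half-plane.

The flow of $\partial_tf=\cL_Ef$ on $V$ conserves $\langle\cH f,f\rangle$. It also conserves $\langle f,\sgn(\sin x)\rangle$ and $\langle f,\sgn(\sin y)\rangle$. Indeed, the vector field $\cJ$ is tangent to the lines across which these two functions jump, so it annihilates them. Every solution in $V$ tends to zero in one direction of time. Hence all three quantities vanish on $V$.

Suppose that $\dim V\ge3$, and choose $f\in V\setminus\{0\}$ orthogonal to $\cos x$ and $\cos y$. Let $a_j=\langle f,\sin jx\rangle$ and $b_j=\langle f,\sin jy\rangle$. Since $\sgn(\sin x)=\frac4\pi\sum_{j\text{ odd}}\frac{\sin jx}{j}$, we have $a_1=-\sum_{j=3,5,\dots}a_j/j$. Moreover,
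\[
\sum_{j=3,5,\dots}\frac1{j^2-2}\le\sum_{j=3,5,\dots}\frac1{j(j-2)}=\frac12,
\qquad\text{so that}\qquad
|a_1|^2\le\frac12\sum_{j=3,5,\dots}\Big(1-\frac2{j^2}\Big)|a_j|^2
\]
by Cauchy--Schwarz. The same holds for $b_1$. Let $f_+$ be the part of $f$ with frequencies $j^2+k^2>2$, where $\cH\ge\frac12$. Then
\[
\langle\cH f_+,f_+\rangle=|a_1|^2+|b_1|^2\le\tfrac12\langle\cH f_+,f_+\rangle,
\]
the equality being $\langle\cH f,f\rangle=0$. Thus $f_+=0$ and $a_1=b_1=0$, so $\cH f=0$. This is impossible, because $\cL_E$ is injective on $V$.
\end{proof}

\section{Proof of instability}\label{sec:instability}

It remains to produce the eigenvalues.

\begin{proposition}\label{prop:existence}
There is $\lambda_\star\in[0.1,0.17]-\im[0.57,0.63]$ such that $\pm\lambda_\star$ and $\pm\bar\lambda_\star$ are eigenvalues of $\cL_E$.
\end{proposition}

\subsection{Reduction to an operator of index one}
Let $\X$ be the space of $L^2$ functions that are even in $x$ and in $y$ and satisfy $f(x+\pi,y)=-f(x,y)$ and $f(x,y+\pi)=f(x,y)$. It has the orthogonal basis
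\[
C_{jk}:=\cos jx\cos ky,\qquad j\ge1\text{ odd},\quad k\ge0\text{ even},
\]
with $\|C_{j0}\|^2=1$ and $\|C_{jk}\|^2=\frac12$ for $k>0$. We write $f=\sum f_{jk}C_{jk}$.

Let $\cS f(x,y):=f(y,x)$. The operator $\cJ$ commutes with the reflections in $x$ and in $y$, and it anticommutes with $\cS$ and with the two translations by $\pi$. It follows that $\cA:=\cS\cJ$ is self-adjoint and commutes with the orthogonal projection onto $\X$. Also $\cH C_{jk}=\mu_{jk}C_{jk}$, where $\mu_{jk}=1-2/(j^2+k^2)$. Thus $\cB:=\cA\cH$ has index one on $\X$, with $e_0=C_{10}$.

The map $\iota f:=f-\im\cS f$ is injective on $\X$, because $\cS\X\perp\X$. Its range is the complex subspace used in \cite[Section 4.1]{CCDV}. From $\cJ\cS=-\cS\cJ$ and $\cH\cS=\cS\cH$ we get
\begin{equation}\label{eq:intertwine}
\cJ\iota=\im\,\iota\cA,\qquad\cL_E\,\iota=\im\,\iota\cB .
\end{equation}
Finally, the product formulas for sines and cosines give
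\begin{equation}\label{eq:action}
\begin{aligned}
\cA C_{10}&=\tfrac12(C_{10}-C_{12}),&\qquad \cA C_{12}&=\tfrac14(-C_{10}-3C_{12}+3C_{30}+C_{32}),\\
\cA C_{30}&=\tfrac32(C_{12}-C_{14}),& \psi_E^2\,C_{10}&=\tfrac18(C_{10}-C_{12}-C_{30}+C_{32}).
\end{aligned}
\end{equation}

\subsection{Application of Theorem~\ref{thm:criterion}}
We fix
\begin{equation}\label{eq:choice}
z:=-0.6+0.15\,\im,\qquad z_0:=0.96\,z=-0.576+0.144\,\im,\qquad R:=(\cA-z)^{-1}C_{10},
\end{equation}
and we take as trial function
\begin{equation}\label{eq:trial}
f:=\cH^{-1}g,\qquad g:=100R+(-28+22\,\im)\,C_{10}+(-5+\im)\,C_{12}.
\end{equation}
The factor $0.96$ is the midpoint of $[0.92,1]$, an interval that contains all but five of the $\mu_{jk}$. The two added terms make the residual small on those five modes. We need only two numbers to describe $R$.

\begin{lemma}\label{lem:numbers}
Let $m_\ell:=\langle R,\psi_E^{2\ell}\,C_{10}\rangle$ for $\ell=0,1$. Then
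\[
|m_0-(0.80888+0.14723\,\im)|\le2\cdot10^{-4},\qquad|m_1-(0.08986+0.01022\,\im)|\le2\cdot10^{-4}.
\]
\end{lemma}

The lemma is proved in Section~\ref{sec:integrals}. We first deduce the proposition from it.

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
By \eqref{eq:action}, $P:=(\cA-z)g$ is a trigonometric polynomial, whose nonzero coefficients are listed in Table~\ref{tab:modes}. The vectors $\rho$ and $\phi$ of Theorem~\ref{thm:criterion} have coefficients
\begin{equation}\label{eq:rhophi}
\rho_{jk}=P_{jk}+\Big(z-\frac{z_0}{\mu_{jk}}\Big)g_{jk},\qquad \phi_{jk}=P_{jk}+\Big(z-\frac{\bar z_0}{\mu_{jk}}\Big)g_{jk}.
\end{equation}
We write $\rho=\rho_L+\rho_T$ and $\phi=\phi_L+\phi_T$, where $L$ refers to the five modes with $j^2+k^2<25$ and $T$ to the tail.

\smallskip
\noindent\textbf{Step 1. The five low modes.}
Pair $(\cA-z)R=C_{10}$ with $C_{10}$, $C_{12}$ and $C_{30}$, and expand the definition of $m_1$. By \eqref{eq:action}, this gives
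\begin{gather*}
R_{12}=(2-4z)R_{10}-4,\qquad 6R_{30}+R_{32}=2R_{10}+(3+4z)R_{12},\\
R_{14}=R_{12}-\tfrac43zR_{30},\qquad 16m_1=2R_{10}-R_{12}-2R_{30}+R_{32}.
\end{gather*}
Since $R_{10}=m_0$, all five coefficients are determined. In particular,
\[
R_{30}=(1-2z^2)m_0-2m_1-1-2z,\qquad R_{32}=(2-4z-4z^2)m_0+12m_1-6-4z .
\]
Inserting the decimal values of Lemma~\ref{lem:numbers} here and in \eqref{eq:trial}--\eqref{eq:rhophi}, and rounding, we obtain the vectors $\tilde g,\tilde\rho,\tilde\phi$ of Table~\ref{tab:modes}.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccrrrr}
\toprule
$jk$&$\mu_{jk}$&$[C_{jk},C_{jk}]$&$P_{jk}$&$\tilde g_{jk}$&$\tilde\rho_{jk}$&$\tilde\phi_{jk}$\\
\midrule
$10$&$-1$&$-1$&$73.75+28.15\im$&$52.888+36.723\im$&$0.76+0.51\im$&$11.33-14.72\im$\\
$12$&$3/5$&$3/10$&$14.90-10.40\im$&$-40.259+17.248\im$&$1.96-0.57\im$&$-6.32-19.89\im$\\
$30$&$7/9$&$7/9$&$-3.75+0.75\im$&$23.016+1.861\im$&$-0.45+0.20\im$&$-1.14+8.73\im$\\
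$32$&$11/13$&$11/26$&$-1.25+0.25\im$&$-7.226+6.876\im$&$-1.69+0.95\im$&$-4.03-1.51\im$\\
$14$&$15/17$&$15/34$&$0$&$-16.474+13.134\im$&$-0.70+0.91\im$&$-4.98-4.47\im$\\
\bottomrule
\end{tabular}
\medskip
\caption{The trial function on the five low modes.}\label{tab:modes}
\end{table}

The same linear formulas propagate the error $2\cdot10^{-4}$. In the order of the table, and with rounding included, they give
\begin{align*}
|g_{jk}-\tilde g_{jk}|&\le 0.020,\ \ 0.090,\ \ 0.051,\ \ 0.310,\ \ 0.140,\\
|\rho_{jk}-\tilde\rho_{jk}|&\le 0.032,\ \ 0.041,\ \ 0.015,\ \ 0.034,\ \ 0.015,\\
|\phi_{jk}-\tilde\phi_{jk}|&\le 0.031,\ \ 0.055,\ \ 0.026,\ \ 0.110,\ \ 0.052.
\end{align*}
Both forms are bounded by the norm $\|u\|_*:=\langle|\cH|u,u\rangle^{1/2}$, and
\[
\|\rho_L-\tilde\rho\|_*\le0.05,\qquad\|\phi_L-\tilde\phi\|_*\le0.1,\qquad\|\tilde\rho\|_*\le2.11,\qquad\|\tilde\phi\|_*\le23.75 .
\]
Summing over the five rows with the weights $[C_{jk},C_{jk}]$, we find
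\begin{equation}\label{eq:low}
\begin{aligned}
[\rho_L,\rho_L]&=2.77\pm0.22,&\qquad(\rho_L,\rho_L)&=1.54-3.51\,\im\pm0.22,\\
[\phi_L,\rho_L]&=2.36+7.39\,\im\pm1.41,&(\rho_L,\phi_L)&=-17.37-9.60\,\im\pm1.41,\\
[\phi_L,\phi_L]&=-126.50\pm4.8,&(\phi_L,\phi_L)&=-68.62+418.29\,\im\pm4.8,
\end{aligned}
\end{equation}
where $\pm\,\varepsilon$ stands for an error of modulus at most $\varepsilon$.

\smallskip
\noindent\textbf{Step 2. The tail.}
On the tail, $P_{jk}=0$ and $\mu=\mu_{jk}\in[0.92,1]$. For such $\mu$,
\[
\mu\Big|z-\frac{z_0}\mu\Big|^2=|z|^2\,\frac{(\mu-0.96)^2}\mu\le0.3825\cdot\frac{0.0016}{0.92},\qquad
\mu\Big|z-\frac{\bar z_0}\mu\Big|^2-\mu\Big|z-\frac{z_0}\mu\Big|^2=4\Im z\Im z_0=0.0864 .
\]
Hence \eqref{eq:rhophi} gives $\|\rho_T\|_*^2\le0.0077\,(\|\phi_T\|_*^2-\|\rho_T\|_*^2)$. The last difference is determined by the low modes, because $[\phi,\phi]=[\rho,\rho]$:
\[
\|\phi_T\|_*^2-\|\rho_T\|_*^2=[\rho_L,\rho_L]-[\phi_L,\phi_L]\le134.4 .
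\]
Therefore $\|\rho_T\|_*^2\le1.04$, $\|\phi_T\|_*^2\le135.5$ and $\|\rho_T\|_*\|\phi_T\|_*\le11.9$. Adding these bounds to \eqref{eq:low},
\begin{equation}\label{eq:full}
\begin{gathered}
{[\rho,\rho]}\le4.1,\qquad|(\rho,\rho)|\le5.1,\qquad|[\phi,\rho]|\le21.1,\\
(\rho,\phi)=-17.4-9.6\,\im\pm13.4,\qquad(\phi,\phi)=-68.6+418.3\,\im\pm141 .
\end{gathered}
\end{equation}

\smallskip
\noindent\textbf{Step 3. The rectangle.}
Let
\[
\xi_0:=\frac{2(-17.4-9.6\,\im)}{-68.6+418.3\,\im}=-0.03141\ldots+0.08834\ldots\im .
\]
The denominator has modulus greater than $423.8$, so \eqref{eq:criterion} and \eqref{eq:full} yield
\[
|\xi-\xi_0|\le\frac{2(13.4+4.1)+(141+5.1+42.2)|\xi|}{423.8}\le0.0826+0.445\,|\xi| .
\]
By $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$ we get $|\xi-\xi_0|^2\le0.0137+0.4|\xi|^2$, that is,
\[
\big|\xi-\tfrac53\xi_0\big|^2\le\tfrac53\cdot0.0137+\tfrac{10}9|\xi_0|^2<0.181^2 .
\]
In particular $|\xi-(-0.05+0.145\,\im)|<0.185$. Every point of this disc satisfies the four linear inequalities
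\[
-\tfrac14<\xi_1<\tfrac17,\qquad-\tfrac1{24}(1-\xi_1)<\xi_2<\tfrac13(1-\xi_1).
\]
With $a_0=0.144$, formula \eqref{eq:klein} turns them into
\[
-0.048<s<0.006,\qquad 0.0124<\tfrac35a_0^2<s^2+a^2<\tfrac43a_0^2<0.0277 .
\]
Thus $-0.624<\Re z_\star<-0.57$ and $0.1<\Im z_\star<0.17$.

By \eqref{eq:intertwine}, $\im z_\star$ is an eigenvalue of $\cL_E$. The operator $\cL_E$ is real and anticommutes with $\cS$, so its set of eigenvalues is invariant under $\lambda\mapsto\bar\lambda$ and $\lambda\mapsto-\lambda$. The proposition follows with $\lambda_\star:=\im\bar z_\star=\Im z_\star+\im\Re z_\star$.
\end{proof}

\subsection{The two transport integrals}\label{sec:integrals}
We recall some classical formulas \cite[Chapters XXI--XXII]{WW}. For $0<h<1$ let $\kappa=\sqrt{1-h^2}$. With $K$ the complete elliptic integral of the first kind, put
\[
\vartheta:=\tfrac2\pi K(\kappa),\qquad r:=K(\kappa)/K(h)\in(0,\infty),\qquad q:=e^{-\pi/r},\qquad p:=e^{-\pi r}.
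\]
Let $\theta_2(w)=\sum_{n\in\ZZ}w^{(n+1/2)^2}$, $\theta_3(w)=\sum_{n\in\ZZ}w^{n^2}$ and $\theta_4(w)=\theta_3(-w)$. Then
\begin{gather}
\vartheta=\theta_3(q)^2=r\,\theta_3(p)^2,\qquad h=\frac{\theta_4(q)^2}{\theta_3(q)^2}=\frac{\theta_2(p)^2}{\theta_3(p)^2},\qquad \kappa\vartheta=\theta_2(q)^2=r\,\theta_4(p)^2,\label{eq:theta}\\
\frac{dh}{dr}=-\frac{\pi h\kappa^2\vartheta^2}{2r^2},\qquad \kappa\sn(t,\kappa)=\frac2\vartheta\sum_{n=1,3,\dots}\frac{\sin(nt/\vartheta)}{\sinh(n\pi/2r)}.\label{eq:sn}
\end{gather}

We also use the following form of the trapezoidal rule. Let $G$ be meromorphic on the strip $|\Im\tau|\le\pi/4$ and decay exponentially as $\Re\tau\to\pm\infty$. Assume that it has at most one pole $\tau_0$, which is simple, with $0<\Im\tau_0<\pi/4$. Then
\begin{equation}\label{eq:trapezoid}
\bigg|\int_\RR G-\frac13\sum_{\nu\in\ZZ}G\Big(\frac\nu3\Big)+\frac{2\pi\im\Res_{\tau_0}G}{e^{-6\pi\im\tau_0}-1}\bigg|\le\frac1{e^{3\pi^2/2}-1}\sum_\pm\int_\RR\Big|G\Big(\tau\pm\frac{\im\pi}4\Big)\Big|\,d\tau,
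\end{equation}
the residue term being absent if there is no pole. Indeed, by Poisson summation, $\frac13\sum G(\nu/3)-\int G$ is the sum of the integrals $\int G(\tau)e^{\pm6\pi\im N\tau}d\tau$ over $N\ge1$. Shifting these to $\Im\tau=\pm\pi/4$ and summing the geometric series gives \eqref{eq:trapezoid}.

\begin{proof}[Proof of Lemma~\ref{lem:numbers}]
\textbf{Step 1. An integral formula.}
Let $E:=\iota C_{10}=\cos x-\im\cos y$. By \eqref{eq:intertwine} and evenness,
\[
m_\ell=\frac1{\pi^2}\int_{(0,\pi)^2}h^{2\ell}\,\big((-\im\cJ-z)^{-1}E\big)\,\bar E\,dx\,dy,\qquad h=\sin x\sin y .
\]
Along the flow of $\cJ$, the functions $u=\cos x$ and $v=\cos y$ solve $\dot u=(1-u^2)v$ and $\dot v=-(1-v^2)u$. The streamline of level $h$ is therefore given by $u=\kappa\sn(t,\kappa)$ and $v=\kappa\sn(t+K(\kappa),\kappa)$, and has period $2\pi\vartheta$. In the coordinates $(t,h)$ we have $\cJ=\partial_t$ and $dx\,dy=dt\,dh$, and \eqref{eq:sn} gives
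\[
E=\frac2{\im\vartheta}\sum_{n}\frac{e^{\im nt/\vartheta}}{\sinh(n\pi/2r)} .
\]
Here and below, $n$ runs over $1+4\ZZ$. By Parseval's identity in $t$ and the change of variable $h\mapsto r$,
\begin{equation}\label{eq:integral}
m_\ell=\sum_n\int_0^\infty h^{2\ell}F_n\,\frac{dr}r,\qquad F_n:=\frac{4h\kappa^2\vartheta^2}{r\,(n-z\vartheta)\sinh^2(n\pi/2r)} .
\end{equation}
We apply \eqref{eq:trapezoid} to each term, with $r=e^\tau$. The strip becomes the sector $\Sigma=\{|\arg r|\le\pi/4\}$, to which all the functions extend by \eqref{eq:theta}.

\smallskip
\noindent\textbf{Step 2. Bounds in the sector.}
In $\Sigma$ we have $|q|\le e^{-2.22/|r|}$ and $|p|\le e^{-2.22|r|}$. We use \eqref{eq:theta} with the nome $w=q$ if $|r|\le1$ and $w=p$ if $|r|\ge1$. In both cases $|w|<0.109$, so that
\[
|\theta_3(w)-1|,\ |\theta_4(w)-1|\le2.01|w|<0.22,\qquad|\theta_2(w)|\le2.03|w|^{1/4}.
\]
If $|r|\le1$, then $\sum_n|\sinh(n\pi/2r)|^{-2}\le5.2|q|$, because $\sinh^{-2}(n\pi/2r)=4q^{|n|}/(1-q^{|n|})^2$. For all $r\in\Sigma$ the same sum is at most $|r|^2/2$, because $|\sinh\eta|\ge|\eta|$ on $\Sigma$ and $\sum_nn^{-2}=\pi^2/8$. Consequently
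\begin{equation}\label{eq:bounds}
\begin{aligned}
\sum_n|(n-z\vartheta)F_n|&\le900\,|q|^2/|r|,&\qquad|h|^2&\le6&&\text{if }|r|\le1,\\
\sum_n|(n-z\vartheta)F_n|&\le31\,|r|^3|p|^{1/2},&|h|^2&\le46|p|&&\text{if }|r|\ge1 .
\end{aligned}
\end{equation}

Next we consider the denominators. Since $|\arg\theta_3(w)^2|<26^\circ$ and $|\arg(-z)|<15^\circ$, we have $\Re(-z\vartheta)>0$ in $\Sigma$. Suppose that $|n-z\vartheta|<1$. Then $n\le-3$ and $|\vartheta|>2/|z|>3.2$, which forces $|r|>2$. It follows that $|p|<0.012$ and $|\arg\theta_3(p)^2|<3^\circ$. Since also $|\arg(-z\vartheta)|<\arcsin\frac13<20^\circ$, we obtain $|\arg r|<38^\circ$.

Thus $|n-z\vartheta|\ge1$ on the two boundary rays of $\Sigma$. By \eqref{eq:bounds}, the integral of $\sum_n|h^{2\ell}F_n|\,|dr/r|$ over either ray is at most
\[
6^\ell\cdot900\int_0^1e^{-4.44/t}\,\frac{dt}{t^2}+46^\ell\cdot31\int_1^\infty t^2e^{-1.11(1+2\ell)t}\,dt<45 .
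\]
The right-hand sides of \eqref{eq:trapezoid} therefore add up to less than $90/(e^{3\pi^2/2}-1)<4\cdot10^{-5}$.

We also have $|n-z\vartheta|\ge1$ for real $r\le1$, and for real $r\ge7$, where $\Im(z\vartheta)>1$. On the real axis $0<h<1$. So the nodes $r=e^{\nu/3}$ with $\nu\le-3$ or $\nu\ge8$ contribute at most
\[
\frac13\sum_{\nu\le-3}\frac{900\,e^{-2\pi/r}}{r}+\frac13\sum_{\nu\ge8}31\,r^3e^{-\pi r/2}<4\cdot10^{-5}.
\]

\smallskip
\noindent\textbf{Step 3. The poles.}
If $z\vartheta=n$ in $\Sigma$, then $n\le-3$ and $|p|<0.012$ by Step~2, so $r=(n/z)\,\theta_3(p)^{-2}$ has real part greater than $4$. In $\Sigma\cap\{\Re r>4\}$ we have $|\vartheta-r|<10^{-4}$. By Rouch\'e's theorem, each $F_n$ with $n\le-3$ has exactly one pole in $\Sigma$. It is simple and lies within $10^{-4}$ of $n/z$. There, by \eqref{eq:theta} and Cauchy's estimate, the relations $h=4e^{-\pi r/2}$, $\kappa\vartheta=r$ and $d\vartheta/dr=1$ hold with relative errors below $10^{-3}$. For $\ell=0$, the residue term in \eqref{eq:trapezoid} thus equals
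\[
c_n:=-\frac{32\pi\im\,e^{-n\pi/2z}}{z\sinh^2(\pi z/2)\,\big((n/z)^{-6\pi\im}-1\big)}
\]
with relative error below $1\%$, the power being the principal one. To six decimals,
\[
c_{-3}=0.000389-0.000697\,\im,
\]
and $|c_{n-4}|<10^{-4}|c_n|$. For $\ell=1$ there is an extra factor $h^2$, of modulus at most $46e^{-4\pi}<2\cdot10^{-4}$. So, within $10^{-5}$, the residue terms add up to $0.000389-0.000697\,\im$ for $\ell=0$ and to $0$ for $\ell=1$.

\smallskip
\noindent\textbf{Step 4. The remaining ten nodes.}
Table~\ref{tab:nodes} lists the terms
\[
\frac{F_n}3=\frac{W}{(n-z\vartheta)\sinh^2(n\pi/2r)},\qquad W:=\frac{4h\kappa^2\vartheta^2}{3r},
\]
at $r=e^{\nu/3}$ for $-2\le\nu\le7$. In every row one of the nomes $p,q$ is at most $e^{-\pi}$, so the theta series can be cut after the power $w^4$. The factor $\sinh^{-2}(n\pi/2r)$ is multiplied by at most $q^2$ when $|n|$ increases by $2$, and the terms with $|n|\ge13$ contribute less than $2\cdot10^{-6}$ to any row. With rounding included, the total of each row is correct within $10^{-5}$, for both values of $\ell$.

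\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{rlllrrrr}
\toprule
&&&&\multicolumn{3}{c}{$10^6F_n/3$}&\\
\cmidrule(lr){5-7}
$\nu$&$\vartheta$&$h$&$W$&$n=1$&$n=-3$&other $n$&$10^6h^2\sum F_n/3$\\
\midrule
$-2$&$1.008822$&$0.982548$&$0.089848$&$491+46\im$&$0$&$0$&$474+45\im$\\
$-1$&$1.050501$&$0.905038$&$0.336216$&$10450+1010\im$&$-1$&$0$&$8559+827\im$\\
$0$&$1.180341$&$0.707107$&$0.656763$&$71826+7445\im$&$-92+7\im$&$0$&$35867+3726\im$\\
$1$&$1.466093$&$0.425332$&$0.715414$&$197538+23111\im$&$-1562+162\im$&$6$&$35455+4210\im$\\
$2$&$1.964917$&$0.186007$&$0.474607$&$265973+35977\im$&$-8171+1322\im$&$92+5\im$&$8923+1291\im$\\
$3$&$2.720408$&$0.055891$&$0.202252$&$201275+31202\im$&$-18058+5388\im$&$334+27\im$&$573+114\im$\\
$4$&$3.793769$&$0.010329$&$0.052243$&$85298+14816\im$&$-17707+13923\im$&$344+53\im$&$7+3\im$\\
$5$&$5.294491$&$9.777\cdot10^{-4}$&$0.006902$&$17597+3346\im$&$1798+8081\im$&$85+43\im$&$0$\\
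$6$&$7.389056$&$3.642\cdot10^{-5}$&$3.588\cdot10^{-4}$&$1382+282\im$&$337+261\im$&$-3+15\im$&$0$\\
$7$&$10.31226$&$3.691\cdot10^{-7}$&$5.075\cdot10^{-6}$&$29+6\im$&$6+3\im$&$2\im$&$0$\\
\midrule
\multicolumn{4}{l}{Sum}&$851859+117241\im$&$-43450+29147\im$&$858+145\im$&$89858+10216\im$\\
\bottomrule
\end{tabular}
\medskip
\caption{The trapezoidal sums for $m_0$ and, in the last column, for $m_1$.}\label{tab:nodes}
\end{table}

For $\ell=0$ the table sums to $0.809267+0.146533\,\im$, and subtracting the residue terms leaves $0.808878+0.147230\,\im$. For $\ell=1$ it sums to $0.089858+0.010216\,\im$. In each case the errors from the rays, the omitted nodes, the poles and the table add up to at most
\[
4\cdot10^{-5}+4\cdot10^{-5}+10^{-5}+10^{-4}=1.9\cdot10^{-4}.
\]
Rounding to five decimals gives the lemma.
\end{proof}

\begin{remark}
There is an easy check on the weights in Table~\ref{tab:nodes}. If $n-z\vartheta$ is replaced by $\vartheta$, then \eqref{eq:integral} computes $\langle C_{10},\psi_E^{2\ell}C_{10}\rangle$, which equals $1$ for $\ell=0$ and $\frac18$ for $\ell=1$. The same ten nodes give $0.99999$ and $0.12499$.
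\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
Proposition~\ref{prop:existence} provides two distinct eigenvalues $\lambda_\star,\bar\lambda_\star$ in the right half-plane, and two distinct eigenvalues $-\lambda_\star,-\bar\lambda_\star$ in the left one. By Proposition~\ref{prop:count}, they are algebraically simple and there is no other spectrum off $\im\RR$. Only one of the four lies in the rectangle, so $\lambda_\star$ is unique.\qed

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, \emph{Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid}, Dokl. Akad. Nauk SSSR 162 (1965), 975--978.

\bibitem{CCDV} G.~Cao-Labora, M.~Colombo, M.~Dolce and P.~Ventura, \emph{Instability of two-dimensional Taylor--Green vortices}, arXiv:2601.23040 (2026).

\bibitem{Gerard} C.~G\'erard, \emph{Scattering theory for Klein--Gordon equations with non-positive energy}, arXiv:1101.2145 (2011).

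\bibitem{Kato} T.~Kato, \emph{On the upper and lower bounds of eigenvalues}, J. Phys. Soc. Japan 4 (1949), 334--339.

\bibitem{Langer} H.~Langer, \emph{Spectral functions of definitizable operators in Krein spaces}, in Functional Analysis (Dubrovnik, 1981), Lecture Notes in Math. 948, Springer, 1982, 1--46.

\bibitem{Lin} Z.~Lin, \emph{Some stability and instability criteria for ideal plane flows}, Comm. Math. Phys. 246 (2004), 87--112.

\bibitem{LZ} Z.~Lin and C.~Zeng, \emph{Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}, Mem. Amer. Math. Soc. 275 (2022), no.~1347.

\bibitem{Pontryagin} L.~S. Pontryagin, \emph{Hermitian operators in spaces with indefinite metric}, Izv. Akad. Nauk SSSR Ser. Mat. 8 (1944), 243--280.

\bibitem{TW} L.~N. Trefethen and J.~A.~C. Weideman, \emph{The exponentially convergent trapezoidal rule}, SIAM Rev. 56 (2014), 385--458.

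\bibitem{WW} E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{ZPS} X.~Zhao, B.~Protas and R.~Shvydkoy, \emph{On the inviscid instability of the 2D Taylor--Green vortex}, arXiv:2404.17957 (2024).

\end{thebibliography}

\end{document}
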